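\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Differentiability of operator Lipschitz functions of tuples of self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
We find the form that the Johnson--Williams differentiability theorem takes in several variables. A subset of $\R^n$ is the set of points of nondifferentiability of an operator Lipschitz function if and only if it is an $F_\sigma$ set covered by countably many operator Lipschitz surfaces of codimension two. For functions of normal operators these are exactly the countable sets. We prove that an operator Lipschitz function is strongly differentiable at a commuting tuple if and only if the joint spectral measure vanishes on this set. We also show that for $n\ge2$ no linear substitute for the divided difference serves all operator Lipschitz functions.

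\begin{center}{\bf Diff\'erentiabilit\'e des fonctions lipschitziennes op\'eratorielles de plusieurs variables}\end{center}

\noindent{\bf R\'esum\'e.}
Nous caract\'erisons les ensembles de non-diff\'erentiabilit\'e des fonctions lipschitziennes op\'eratorielles sur $\R^n$, ainsi que les uplets d'op\'erateurs o\`u une telle fonction admet une d\'eriv\'ee forte. Pour $n\ge2$, la diff\'erence divis\'ee n'a aucun analogue lin\'eaire valable pour toute cette classe.\par}

\section{\bf Introduction}

The subject of this paper is the differentiability of operator Lipschitz functions of several variables. By a {\it tuple} we mean an $n$-tuple $A=(A_1,\dots,A_n)$ of commuting bounded self-adjoint operators on a separable Hilbert space $H$. Its joint spectral measure is denoted by $E_A$. A continuous function $f$ on $\R^n$ is {\it operator Lipschitz}, $f\in\OL(\R^n)$, if
$$
\|f(A)-f(B)\|\le c\max_j\|A_j-B_j\|
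$$
for all tuples $A$ and $B$. The least such $c$ is $\|f\|_\OL$. Outside \S\,6 functions are real; a complex function is treated through its real and imaginary parts.

Farforovskaya \cite{F} showed that a Lipschitz function on $\R$ need not be operator Lipschitz. Peller \cite{Pe} gave necessary conditions and sufficient conditions in terms of Besov spaces. The sufficiency of $B^1_{\infty,1}$ was extended to normal operators in \cite{APPS}, and to all $n$ by Nazarov and Peller \cite{NP1}, \cite{NP2}.

The basic fact about an {\it arbitrary} $f\in\OL(\R)$ is the theorem of Johnson and Williams \cite{JW}: $f$ is differentiable at every point. Moreover, $t\mapsto f(A+tK)$ is always differentiable in the strong operator topology, see \cite[Chapter III]{AP2}. For differentiability in norm see \cite{KS}.

In several variables these facts fail. Aleksandrov and Peller \cite{AP1} observed that directional derivatives still exist everywhere, but that $z^2/\bar z$ is operator Lipschitz on $\C$ and not differentiable at $0$. Further properties of $\OL(\R^n)$ are given in \cite{A}. As far as we know, the possible extent of this failure has not been determined. We determine it completely, at the level of both points and operators.

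An {\it operator Lipschitz surface of codimension $k$} is a set that, after a permutation of coordinates, is the graph of a map $\R^{n-k}\to\R^k$ with operator Lipschitz components. For $k=n$ it is a point. Our main results, Theorems \ref{sets} and \ref{oper}, give the following.

\smallskip
{\it A set $Z\subset\R^n$ is the set of points of nondifferentiability of some $f\in\OL(\R^n)$ if and only if $Z$ is an $F_\sigma$ set covered by countably many operator Lipschitz surfaces of codimension $2$. The map $A\mapsto f(A)$ is strongly differentiable at $A$ if and only if $E_A(Z)=0$.}

\smallskip
For $n=1$ there are no such surfaces, and the two theorems recalled above result. For $n=2$ the sets $Z$ are exactly the countable sets. In particular, {\it every operator Lipschitz function is strongly differentiable at every normal operator without eigenvalues.} The closest result of this kind concerns convex functions, whose singular sets were described by Zaj\'\i\v cek \cite{Z} and Pavlica \cite{Pa} in terms of delta-convex surfaces of codimension one.

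Our tool is the double operator integrals of Birman and Solomyak \cite{BS}. For a set $X$, let $\fM(X)$ be the space of {\it Schur multipliers} on $X\times X$. These are the kernels $\ip{a(x)}{b(y)}$ with bounded Hilbert space valued $a$ and $b$, normed by $\inf\sup\|a\|\sup\|b\|$. This is a Banach algebra. The norm equals the norm of entrywise multiplication on bounded matrices, and closed balls are compact for pointwise convergence; see \cite[Chapter 5]{Pi}. The method of \cite{NP1} rests on representations
\begin{equation}\label{rep}
f(x)-f(y)=\sum_{j=1}^n(x_j-y_j)\Psi_j(x,y),\qquad\Psi_j\in\fM(\R^n).
\end{equation}
For $n=1$ the divided difference gives such a representation for every operator Lipschitz function. For $n\ge2$ the constructions of \cite{APPS} and \cite{NP1} are also linear in $f$, but they are estimated in a Besov norm. It turns out that no linear construction can be estimated in the operator Lipschitz norm.

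\begin{thm}\label{nolin}
Let $n\ge2$. There is no linear map $f\mapsto(\Psi_1,\dots,\Psi_n)$ on $\OL(\R^n)$, or even on $\OL(\R^n)\cap C^\infty$, such that \eqref{rep} holds and $\|\Psi_j\|_{\fM(\R^n)}\le\mathrm{const}\,\|f\|_\OL$.
\end{thm}

In \S\,2 we put \eqref{rep} in the form we need, and in \S\,3 we prove an auxiliary extension lemma. The main results are obtained in \S\,4 and \S\,5. Theorem \ref{nolin} is proved in \S\,6. Unless stated otherwise, $C$ denotes constants depending only on the dimension.

\section{\bf An integral representation}

For a function $f$ on $X\subset\R^n$, let $|f|_X$ be the infimum of $\max_j\|\Psi_j\|_{\fM(X)}$ over all representations \eqref{rep} on $X\times X$. The following theorem is essentially known, cf.\ \cite[Chapter III]{AP2} and \cite{NP2}. We include a proof because separability will be important.

\begin{thm}\label{fact}
The seminorms $\|f\|_\OL$ and $|f|_{\R^n}$ are equivalent. If they are finite, there are a separable real Hilbert space $\cE$ and Borel maps $u_1,\dots,u_n,v:\R^n\to\cE$ such that $\|u_j\|\le C\|f\|_\OL$, $\|v\|\le1$, and \eqref{rep} holds with $\Psi_j(x,y)=\ip{u_j(x)}{v(y)}$.
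\end{thm}

Given such maps and an orthonormal basis $\{e_m\}$ of $\cE$, define $V(B):H\to H\otimes\cE$ by $V(B)\xi=\sum_m\ip v{e_m}(B)\xi\otimes e_m$. Let $U_j(A)$ be the adjoint of the operator built in the same way from $u_j$ and $A$. Then $U_j(A)(T\otimes I)V(B)=\iint\Psi_j\,dE_A\,T\,dE_B$. Thus the usual calculus of double operator integrals gives, for every bounded $X$,
\begin{equation}\label{doi}
f(A)X-Xf(B)=\sum_jU_j(A)\big((A_jX-XB_j)\otimes I\big)V(B).
\end{equation}
Note that $g(A)U_j(A)=U_j(A)(g(A)\otimes I)$ and $V(B)g(B)=(g(B)\otimes I)V(B)$ for bounded Borel $g$.

\begin{proof}[Proof of Theorem \ref{fact}]
Suppose that $|f|_{\R^n}<\infty$. Then $f$ is Lipschitz. Factorize the $\Psi_j$ on a countable dense set, so that the Hilbert space is separable. Give its balls the weak topology, and take Borel sections of the closures of the graphs of $(u_1,\dots,u_n)$ and of $v$. Identity \eqref{rep} persists, as we see by passing to the limit first in $x$ and then in $y$. Now \eqref{doi} gives $\|f\|_\OL\le C|f|_{\R^n}$.

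Conversely, let $\|f\|_\OL\le1$. Compare $A$ with $e^{itX}Ae^{-itX}$ for self-adjoint $X$, and split a general $X$ into real and imaginary parts. This gives
$$\|[f(A),X]\|\le2\max_j\|[A_j,X]\|.$$
Let $F\subset\R^n$ be finite, and let $A_j$ be multiplication by $x_j$ on $\ell^2(F)$. Let $R$ be a matrix such that each $(x_j-y_j)R(x,y)$ lies in the unit ball of $\fM(F)^*$. Then each of them is a convex combination $\sum_i\lambda_{ji}a_{ji}(x)T_{ji}(x,y)b_{ji}(y)$, with unit vectors $a_{ji}$, $b_{ji}$ and contractions $T_{ji}$. Put
$$
w^2=(\#F)^{-1}+\sum_{j,i}\lambda_{ji}(a_{ji}^2+b_{ji}^2),\qquad X(x,y)=\frac{R(x,y)}{w(x)w(y)}.
$$
By the Cauchy--Schwarz inequality, $\|[A_j,X]\|\le1$. Hence
$$
\sum_{x,y}R(x,y)(f(x)-f(y))=\ip{[f(A),X]w}w\le2(2n+1).
$$
The Hahn--Banach theorem gives $|f|_F\le2(2n+1)$, and compactness gives the same bound on $\R^n$.
\end{proof}

Directly from the definition, compositions of operator Lipschitz maps are operator Lipschitz, and so are products of bounded operator Lipschitz functions. We shall use the estimate $\|g\|_\OL\le C\|g\|_{B^1_{\infty,1}}$ of \cite{NP2} in the form
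\begin{equation}\label{smooth}
\|g\|_\OL\le C\big(r^{-1}\|g\|_\infty+r\|\nabla^2g\|_\infty\big),\qquad r>0.
\end{equation}

\section{\bf An extension lemma}

The proof below starts from a Hilbert space realization of the kind used in \cite{AMY}.

\begin{lem}\label{ext}
Let $F\subset\R^m$ and $|\phi|_F<1$. Then $\phi$ extends to a function on $\R^m$ whose operator Lipschitz norm is at most $C$.
\end{lem}

\begin{proof}
By compactness we may assume that $F$ is finite. We may also symmetrize the multipliers, so that $\Psi_j(x,y)=\frac12(\ip{a_j(x)}{b_j(y)}+\ip{b_j(x)}{a_j(y)})$ with $\|a_j\|,\|b_j\|\le1$. Put
$$p(x)=(2m+1)^{-1/2}(a_1(x),b_1(x),\dots,a_m(x),b_m(x),e_x),$$
where the $e_x$ are orthonormal. These are linearly independent vectors of norm at most $1$ in a finite-dimensional real space. We have $\Psi_j(x,y)=\ip{P_jp(x)}{p(y)}$, with symmetric $P_j$ and $\|P_j\|\le C$.

Choose $b$ such that $\ip b{p(x)}=\phi(x)$ on $F$. By \eqref{rep}, the formula $Dp(x)=b+\sum_jx_jP_jp(x)$ defines a symmetric operator on the span of the $p(x)$. Extend it to a symmetric operator on the whole space. For $x\in\R^m$ and $M\in[1,2]$ put
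$$
D_x=D-\sum_jx_jP_j,\qquad J_x(t)=\ip{(D_x^2+t^2)^{-1}b}b,\qquad\delta=\inf\{t>0:J_x(t)\le M\}.
$$
If $\delta>0$, let $u=D_x(D_x^2+\delta^2)^{-1}b$ and $\alpha=\delta(D_x^2+\delta^2)^{-1}b$. Then $\|u\|^2+\|\alpha\|^2=M$. If $\delta=0$, then $b\perp\ker D_x$; let $u$ be the least norm solution of $D_xu=b$, and let $\alpha=0$. In both cases
\begin{equation}\label{gap}
D_xu+\delta\alpha=b,\qquad D_x\alpha=\delta u,\qquad\ip\alpha b=\delta M,\qquad\|u\|^2+\|\alpha\|^2\le M.
\end{equation}
Put $\phi_M(x)=\ip bu$. If $x\in F$, then $D_xp(x)=b$, so $\delta=0$ and $\phi_M(x)=\phi(x)$. We show that $\int_1^2\phi_M\,dM$ is the required extension.

Let primes denote the same objects at the point $y$. Put $Q=D_y-D_x=\sum_j(x_j-y_j)P_j$ and $N=M-\ip u{u'}$. By \eqref{gap},
\begin{align*}
\ip{Qu}{u'}&=\phi_M(x)-\phi_M(y)-\delta'\ip u{\alpha'}+\delta\ip\alpha{u'},&
\ip{Q\alpha}{u'}&=\delta N-\delta'\ip\alpha{\alpha'},\\
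\ip{Q\alpha}{\alpha'}&=\delta'\ip\alpha{u'}-\delta\ip u{\alpha'},&
\ip{Qu}{\alpha'}&=\delta\ip\alpha{\alpha'}-\delta'N.
\end{align*}
Eliminating $\delta$ and $\delta'$, we obtain
$$
\phi_M(x)-\phi_M(y)=\ip{Qu}{u'}-\frac{\ip{Q\alpha}{\alpha'}\ip\alpha{\alpha'}}N-\frac{\ip{Qu}{\alpha'}\ip u{\alpha'}}N-\frac{\ip{Q\alpha}{u'}\ip\alpha{u'}}N.
$$
Here the fractions are read as $0$ when $\alpha=\alpha'=0$; in all other cases $N>0$. We must estimate in $\fM(\R^m)$ the averages over $M$ of these four kernels, with $P_j$ in place of $Q$.

The first kernel has norm at most $C$. So does the second, since $\ip\alpha{\alpha'}/N=\sum_kM^{-k-1}\ip\alpha{\alpha'}\ip u{u'}^k$ is positive definite and at most $1$ on the diagonal. The fourth is the transpose of the third. The third equals $\sum_{k\ge0}\Theta_k$, where
$$
\Theta_k=\big\langle M^{-(k+1)/2}\,u\otimes u^{\otimes(k+1)},\ M^{-(k+1)/2}\,P_j\alpha'\otimes\sigma_k\big\rangle
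$$
and $\sigma_k$ is the symmetrization of $\alpha'\otimes u'^{\otimes k}$. The left vector has norm at most $\sqrt2$, and $\Theta_0$ has norm at most $C$. For $k\ge1$,
$$
\|\sigma_k\|^2=\tfrac1{k+1}\|\alpha'\|^2\|u'\|^{2k}+\tfrac k{k+1}\ip{\alpha'}{u'}^2\|u'\|^{2k-2}.
$$
So, with $\tau=\|\alpha'\|^2/M$, the squared norm of the right vector is at most
$$
C\big(k^{-1}\tau^2+\tau\ip{\alpha'}{u'}^2\big)(1-\tau)^{k-1}.
$$
The first summand is $O(k^{-3})$. The second vanishes unless $\delta'>0$. In that case $M=J_y(\delta')$, so $|dM|=2M\tau\,d\delta'/\delta'$, and also $|\ip{\alpha'}{u'}|\le2\sqrt\tau$. Let $\mu$ be the spectral measure of $D_y$ at the vector $b$, and let $\delta_0$ be the value of $\delta'$ for $M=2$. The integral of the second summand over $M$ is at most
$$
C\max_{0\le\tau\le1}\tau^{5/2}(1-\tau)^{k-1}\int_{\delta_0}^\infty\!\!\int\frac{|s|\,d\mu(s)}{(s^2+t^2)^2}\,dt\le Ck^{-5/2}\int\frac{d\mu(s)}{s^2+\delta_0^2}\le Ck^{-5/2}.
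$$
Regard $\int_1^2\Theta_k\,dM$ as an inner product in a vector-valued $L^2[1,2]$. Its multiplier norm is then at most $Ck^{-5/4}$, and these bounds are summable. Theorem \ref{fact} completes the proof.
\end{proof}

\section{\bf Points of nondifferentiability}

In this section we describe the singular sets, together with their natural stratification. Let $f\in\OL(\R^n)$. As Lemma \ref{tan} will show again, the two-sided limit
$$
f_x(\theta)=\lim_{t\to0}t^{-1}\big(f(x+t\theta)-f(x)\big)
$$
always exists. So $f_x(t\theta)=tf_x(\theta)$ for all real $t$, and
$$
L_x=\{e:\ f_x(\theta+e)=f_x(\theta)+f_x(e)\ \text{ for all }\theta\}
$$
is a linear subspace. Put $\Sigma_k(f)=\{x:\operatorname{codim}L_x\ge k\}$.

Since $f$ is Lipschitz, it is differentiable at $x$ exactly when $f_x$ is linear. If $L_x$ contains a hyperplane, then $f_x$ is linear, because it is linear on each line through $0$. Hence {\it the set of points of nondifferentiability is $\Sigma_2(f)$}, which is empty for $n=1$.

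\begin{thm}\label{sets}
Let $2\le k\le n$ and $Z\subset\R^n$. The following are equivalent:

{\rm(i)} $Z=\Sigma_k(f)$ for some $f\in\OL(\R^n)$;

{\rm(ii)} $Z$ is an $F_\sigma$ set covered by countably many operator Lipschitz surfaces of codimension $k$.

\noindent If {\rm(ii)} holds, $f$ can be chosen differentiable outside $Z$.
\end{thm}

Take $u=(u_1,\dots,u_n)$ and $v$ from Theorem \ref{fact}. For $a\in\cE^n$ and $b\in\cE$, let $\ip ab$ denote the vector $(\ip{a_j}b)_j\in\R^n$. Let $\cU_x$ and $\cV_x$ be the sets of weak limits of the sequences $u(x_i)$ and $v(x_i)$ with $x_i\to x$; constant sequences are allowed. Passing to the limit in one variable at a time, we get
\begin{equation}\label{clu}
f(x)-f(y)=(x-y)\cdot\ip ab,\qquad a\in\cU_x,\quad b\in\cV_y.
\end{equation}
The key object is the subspace
$$
N_x=\operatorname{span}\{\ip a{b-b'}:\ a\in\cU_x,\ b,b'\in\cV_x\}\subset\R^n.
$$
The next lemma is a double limit argument in the manner of Grothendieck.

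\begin{lem}\label{tan}
The limits $f_x(\theta)$ exist. If $e\perp N_x$, then $e\in L_x$, and $f_x(e)=e\cdot\ip ab$ for all $a\in\cU_x$ and $b\in\cV_x$.
\end{lem}

\begin{proof}
By \eqref{clu}, for all $a\in\cU_x$ and $b\in\cV_x$ the difference quotient satisfies
$$
q(t)=t^{-1}\big(f(x+t\theta)-f(x)\big)=\theta\cdot\ip{u(x+t\theta)}b=\theta\cdot\ip a{v(x+t\theta)}.
$$
Let $s_i,t_i\to0$ be such that $q(s_i)$ and $q(t_i)$ converge. Passing to subsequences, assume that $u(x+s_i\theta)\to a_\theta$ and $v(x+t_i\theta)\to b_\theta$ weakly. Both limits of $q$ then equal $\theta\cdot\ip{a_\theta}{b_\theta}$. So $f_x(\theta)$ exists, and
$$
f_x(\theta)=\theta\cdot\ip{a_\theta}b=\theta\cdot\ip a{b_\theta},\qquad a\in\cU_x,\quad b\in\cV_x.
$$
If $e\perp N_x$, then $e\cdot\ip ab=e\cdot\ip a{b_e}=f_x(e)$. Therefore
$$
f_x(\theta+e)-f_x(\theta)=(\theta+e)\cdot\ip{a_{\theta+e}}{b_\theta}-\theta\cdot\ip{a_{\theta+e}}{b_\theta}=f_x(e).\qedhere
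$$
\end{proof}

For the converse we need a model singularity.

\begin{lem}\label{model}
Let $k\ge2$, and let $h(w)=w_1^3/|w|^2$ on $\R^k$, with $h(0)=0$. Then $h\in\OL(\R^k)$ and
$$
c_0=\min_{|e|=1}\,\max_{|w|\le1}|h(w+e)-h(w)-h(e)|>0.
$$
\end{lem}

\begin{proof}
Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $\R w$ and $\R w'$. Then $h(w)=w_1\Pi_{11}$ and $w_1\Pi=\Pi e_1w^{\mathsf T}$. Write $\Pi-\Pi'=\Pi(I-\Pi')-(I-\Pi)\Pi'$. Since $(I-\Pi)w=0$ and $(I-\Pi')w'=0$, we find
\begin{align*}
w_1\Pi-w_1'\Pi'={}&(w_1-w_1')\Pi\Pi'+\Pi e_1(w-w')^{\mathsf T}(I-\Pi')\\
&+(I-\Pi)(w-w')e_1^{\mathsf T}\Pi'.
\end{align*}
The $(1,1)$ entry of this identity is a representation \eqref{rep} of $h$.

If $c_0=0$, then $h$ is smooth near $0$, because it is smooth near $e$. A homogeneous function of degree one that is smooth near $0$ is linear, and $h$ is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
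(i)$\Rightarrow$(ii). The map $x\mapsto f_x$, with values in $C(S^{n-1})$, is a pointwise limit of continuous maps. Consider the functions on the sphere whose homogeneous extensions are additive along some subspace of dimension $n-k+1$. They form a closed set, since the Grassmannian is compact. So $\Sigma_k(f)$ is the preimage of an open set under this map, and hence is an $F_\sigma$ set.

By Lemma \ref{tan}, $\dim N_x\ge k$ on $Z=\Sigma_k(f)$. For each $x\in Z$ choose $a^i(x)\in\cU_x$ and $c^i(x)\in\cV_x-\cV_x$, $1\le i\le k$, such that the vectors $\ip{a^i(x)}{c^i(x)}$ are linearly independent. Let $\Gamma(x,y)$ be the $k\times n$ matrix with rows $\ip{a^i(x)}{c^i(y)}$. By \eqref{clu},
\begin{equation}\label{ker}
\Gamma(x,y)(x-y)=0,\qquad x,y\in Z.
\end{equation}

Fix $x_0\in Z$. Permute the coordinates so that $x=(z,w)\in\R^{n-k}\times\R^k$, $\Gamma=(\Gamma_1,\Gamma_2)$, and $\Gamma_2(x_0,x_0)$ is invertible. Let $X$ be the set of $x\in Z$ at which the data $(a^i(x),c^i(x))_i$ lie in the open $\e$-ball around the data at $x_0$. The entries of $\Gamma-\Gamma(x_0,x_0)$ have norm $O(\e)$ in $\fM(X)$. So for small $\e=\e(x_0)$ the Neumann series shows that $\Gamma_2$ is invertible over $\fM(X)$. Now \eqref{ker} reads
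$$
w-w'=-(\Gamma_2^{-1}\Gamma_1)(z-z'),\qquad(z,w),(z',w')\in X.
$$
Thus $X$ is the graph of a map on some set $F\subset\R^{n-k}$, and the components $\phi_i$ of this map satisfy $|\phi_i|_F<\infty$. By Lemma \ref{ext}, $X$ lies on an operator Lipschitz surface of codimension $k$.

The data take values in a separable space, so countably many of the balls cover all their values. Hence countably many of the sets $X$ cover $Z$.

(ii)$\Rightarrow$(i). Write $Z=\bigcup_iZ_i$, where each $Z_i$ is a compact subset of one surface, say $\{w=\phi(z)\}$. Let $W_i$ be the $k$-dimensional subspace $\{z=0\}$. The function $g(z,w)=h(w-\phi(z))$ is operator Lipschitz, and $g_x|W_i=h$ for $x\in Z_i$.

We remove the singularities of $g$ outside $Z_i$. Take a smooth $\eta\ge0$, bounded with all its derivatives, whose zero set is $Z_i$. Take a smooth probability density $\rho$ with compact support, and put
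$$
g_i(x)=\int g(x+\eta(x)y)\rho(y)\,dy.
$$
By \eqref{smooth}, $g_i$ is an average of compositions of $g$ with uniformly operator Lipschitz maps. So $g_i\in\OL(\R^n)$. A change of variables shows that $g_i$ is smooth outside $Z_i$. Also $g_i-g=O(\eta)=O(\dist(\cdot,Z_i)^2)$, so that $(g_i)_x|W_i=h$ for $x\in Z_i$.

Choose $\e_i>0$ decreasing so fast that $2\sum_{l>i}\e_l\|g_l\|_\OL<c_0\e_i$ for every $i$. Put $f=\sum_i\e_i(g_i-g_i(0))$. Then $f\in\OL(\R^n)$ and $f_x=\sum_i\e_i(g_i)_x$. For $x\notin Z$ this function is linear.

For $x\in Z$, let $i$ be the first index with $x\in Z_i$. The terms before the $i$th are linear. The terms after it have total Lipschitz constant less than $c_0\e_i/2$. By Lemma \ref{model}, no unit vector of $W_i$ belongs to $L_x$. Hence $x\in\Sigma_k(f)$.
\end{proof}

\section{\bf Operator derivatives}

In this section we pass from points to tuples. The segment joining two tuples need not consist of tuples, so we differentiate along curves. A {\it curve through $A$} is a family of tuples $A(t)$, $0\le t<1$, such that $A(0)=A$ and $K(t)=t^{-1}(A(t)-A)$ converges in norm to some $K=(K_1,\dots,K_n)$ as $t\to0$.

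We call $f$ {\it strongly differentiable at $A$} if there is a bounded linear map $\cD:B(H)^n\to B(H)$ such that, for every curve through $A$,
$$
\Delta_t=t^{-1}\big(f(A(t))-f(A)\big)\to\cD K\quad\text{strongly as }t\to0.
$$

\begin{thm}\label{oper}
A function $f\in\OL(\R^n)$ is strongly differentiable at $A$ if and only if $E_A(\Sigma_2(f))=0$. Consequently, all operator Lipschitz functions are strongly differentiable at $A$ if and only if $E_A$ vanishes on every operator Lipschitz surface of codimension $2$.
\end{thm}

The proof is based on the following decomposition.

\begin{lem}\label{pieces}
Let $\|f\|_\OL\le1$ and $0<\e<1$. The set $\R^n\setminus\Sigma_2(f)$ is covered by countably many compact sets $S$, for each of which
$$
f(x)=c\cdot x+g(x)+f_1(x),
$$
where $|c|\le C$, $\|g\|_\OL\le C\e$, and $|f_1|\le C\e\dist(\cdot,S)$ in a neighborhood of $S$.
\end{lem}

\begin{proof}
Let $f$ be differentiable at $x$. By Lemma \ref{tan}, $\nabla f(x)-\ip{u(x)}{v(x)}\in N_x$. Write this vector as $\sum_{i=1}^n\ip{a^i(x)}{c^i(x)}$, with $a^i(x)\in\cU_x$ and $c^i(x)$ a multiple of an element of $\cV_x-\cV_x$. By \eqref{clu}, the kernel
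$$
\Psi(x,y)=\ip{u(x)}{v(y)}+\sum_i\ip{a^i(x)}{c^i(y)}
$$
satisfies \eqref{rep} on $\R^n\setminus\Sigma_2(f)$, and $\Psi(x,x)=\nabla f(x)$.

As in \S\,4, separability lets us cover this set by countably many bounded sets $X$, on each of which $\|\Psi_j-c_j\|_{\fM(X)}<\e$ for a constant vector $c$. Subdividing further, we may assume that for some $r=r(X)>0$,
$$
|f(y)-f(x)-\nabla f(x)\cdot(y-x)|\le\e|y-x|,\qquad x\in X,\quad|y-x|\le r.
$$
Let $g$ be the extension of $(f-c\cdot x)|X$ given by Lemma \ref{ext}. Then $f_1=f-c\cdot x-g$ vanishes on $X$, and $|f_1(y)|\le C\e|y-x|$ for $x$ and $y$ as above. Take $S=\overline X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oper}]
The second assertion follows from the first and Theorem \ref{sets}. Write $E=E_A$.

Suppose that $f$ is strongly differentiable at $A$. Along the curve $(A_j+t\theta_jI)_j$ we have $\Delta_t\to\int f_x(\theta)\,dE(x)$. This is linear in $\theta$, so $f_x$ is additive on $\mathbb Q^n$ for $E$-almost every $x$. Hence $E(\Sigma_2(f))=0$.

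Now let $E(\Sigma_2(f))=0$ and $\|f\|_\OL\le1$. Consider a curve with $\|K_j\|\le1$ for all $j$, which is no loss of generality. Put $\cD_0K=\sum_jU_j(A)(K_j\otimes I)V(A)$. Below $S$ is compact, and $\chi\in C_c^\infty(\R^n)$ satisfies $0\le\chi\le1$ and $\chi=1$ near $S$. Note that $\chi(A(t))\to\chi(A)$ in norm.

\smallskip
{\it Step 1.} We claim that
\begin{equation}\label{off}
\|(I-\chi(A))(\Delta_t-\cD_0K)E(S)\|\to0.
\end{equation}
Put $K_j'=(I-\chi(A))K_jE(S)$. Differentiating $[A_i(t),A_j(t)]=0$ gives $[A_i,K_j]=[A_j,K_i]$, and the same holds for $K'$. Choose $\gamma_i\in C_c^\infty(\R^{2n})$ with $\sum_i(x_i-y_i)\gamma_i(x,y)=1$ for $x\in\operatorname{supp}E\cap\operatorname{supp}(1-\chi)$ and $y\in S$. Then the bounded operator $X=\sum_i\iint\gamma_i\,dE\,K_i'\,dE$ satisfies
$$
[A_j,X]=\sum_i\iint\gamma_i\,dE\,[A_i,K_j']\,dE=K_j'.
$$
Applying \eqref{doi} twice, we get, with errors tending to $0$ in norm,
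\begin{align*}
(I-\chi(A))\Delta_tE(S)&=\sum_jU_j(A(t))(K_j'\otimes I)V(A)+o(1)\\
&=f(A(t))X-Xf(A)+o(1).
\end{align*}
The limit is $[f(A),X]=\cD_0K'=(I-\chi(A))(\cD_0K)E(S)$. This proves \eqref{off}.

\smallskip
{\it Step 2.} Let $S$, $c$, $g$, $f_1$ be as in Lemma \ref{pieces}, and let $\xi\in E(S)H$. We claim that
\begin{equation}\label{on}
\limsup_{t\to0}\|\chi(A)(\Delta_t-c\cdot K)\xi\|\le C\sqrt\e\,\|\xi\|+\varrho(\chi),
\end{equation}
where $\varrho(\chi)\to0$ along any sequence of such $\chi$ tending to $1_S$ pointwise.

Since $\|g\|_\OL\le C\e$ and $f_1(A)\xi=0$, it suffices to estimate $t^{-1}\chi(A)f_1(A(t))\xi$. Take a smooth $\psi=\psi_t$ with values in $[0,1]$ such that $\psi=0$ on $S$, $\psi=1$ where $\dist(\cdot,S)\ge t/\sqrt\e$, and $|\nabla^2\psi|\le C\e/t^2$. By \eqref{smooth}, $\|\psi\|_\OL\le C\sqrt\e/t$. So for small $t$,
$$
\|\psi(A(t))E(S)\|=\|(\psi(A(t))-\psi(A))E(S)\|\le C\sqrt\e,\qquad|(1-\psi)f_1|\le C\sqrt\e\,t.
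$$
The second inequality takes care of $(1-\psi)f_1$.

For the rest, apply \eqref{doi} to $f_1$, whose operator Lipschitz norm is at most $C$. Denote the corresponding operators by $U_j^1$ and $V^1$, and put $\zeta_j=(K_j\otimes I)V^1(A)\xi$. Functions of $A(t)$ pass through $U_j^1(A(t))$, and $\chi(A)=\chi(A(t))+o(1)$. Therefore
\begin{align*}
t^{-1}\|\chi(A)\psi(A(t))f_1(A(t))\xi\|&\le C\sum_j\|(\psi(A(t))\chi(A)\otimes I)\zeta_j\|+o(1)\\
&\le C\sqrt\e\,\|\xi\|+C\sum_j\|((\chi-1_S)(A)\otimes I)\zeta_j\|+o(1).
\end{align*}
This proves \eqref{on}.

\smallskip
{\it Step 3.} The property in Lemma \ref{pieces} passes to compact subsets. By regularity of $E$, there are disjoint compact sets $S_l$ with this property, and with vectors $c^l$, such that $\sum_lE(S_l)=I$. Put
$$
\cD_\e K=\cD_0K+\sum_lE(S_l)(c^l\cdot K-\cD_0K)E(S_l).
$$
These linear maps are uniformly bounded and do not depend on the curve.

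Let $\xi=\sum\xi_l$ be a finite sum with $\xi_l\in E(S_l)H$. Take cutoffs $\chi_l$ for these $S_l$ with disjoint supports. By \eqref{off},
$$
\Delta_t\xi=\sum_l\big((I-\chi_l(A))\cD_0K+\chi_l(A)\,c^l\cdot K\big)\xi_l+\sum_l\chi_l(A)(\Delta_t-c^l\cdot K)\xi_l+o(1).
$$
The terms of the second sum are mutually orthogonal. The first sum tends to $(\cD_\e K)\xi$ as $\chi_l\to1_{S_l}$. So \eqref{on} gives
$$
\limsup_{t\to0}\|(\Delta_t-\cD_\e K)\xi\|\le C\sqrt\e\,\|\xi\|.
$$
By density this holds for all $\xi\in H$. Thus $\Delta_t$ converges strongly, and its limit is $\lim_{\e\to0}\cD_\e K$. For $\cD$ we can take any cluster point of the maps $\cD_\e$ in the pointwise weak operator topology.
\end{proof}

\section{\bf Absence of a linear formula}

In this section we prove Theorem \ref{nolin}. Averaging over symmetries is a classical way to exclude linear solution operators; compare the divergence equation in \cite{BB}. We first need a lemma on Riemann sums.

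\begin{lem}\label{riem}
Let $h\in\OL(\R^2)$ be homogeneous of degree $1$ and smooth outside $0$, and let $\varphi\in C_c^\infty(\R^2)$. Then the Riemann sums $N^{-2}\sum_{p\in N^{-1}\mathbb Z^2}\varphi(p)h(\cdot-p)$ converge to $h*\varphi$ in the seminorm $\|\cdot\|_\OL$.
\end{lem}

\begin{proof}
Here constants may depend on $h$ and $\varphi$. Let $\chi$ be smooth, supported in the unit disc and equal to $1$ near $0$. Put $g_r=h\,\chi(\cdot/r)$. Then $\|g_r\|_\OL=\|g_1\|_\OL<\infty$ and $\|g_r\|_\infty\le Cr$. By \eqref{smooth}, the translates of $h-g_r$ depend continuously on $p$ in $\|\cdot\|_\OL$. So the assertion holds for $h-g_r$.

It remains to show that $\|g_r*\nu\|_\OL\le Cr^2$ whenever $|\nu|(Q)\le Cr^2$ for all squares $Q$ of side $r$. Indeed, this condition holds for $\varphi\,dp$, and for the discrete measures above when $N>1/r$.

Splitting $\nu$ into $100$ parts, we may assume that it is carried by squares $Q_i$ of side $r$ whose $2r$-neighborhoods $B_i$ are disjoint. Then $G=g_r*\nu=\sum G_i$, where $G_i$ is supported within distance $r$ of $Q_i$. Also $\|G_i\|_\OL\le Cr^2$ and $\|G\|_\infty\le Cr^3$. With $\psi=\chi((x-y)/r)$,
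$$
G(x)-G(y)=\psi\sum_i1_{B_i}(x)1_{B_i}(y)\big(G_i(x)-G_i(y)\big)+(1-\psi)\big(G(x)-G(y)\big).
$$
A block diagonal multiplier has the norm of its largest block. The functions $\chi(x/r)$ and $(1-\chi(x/r))x_j/|x|^2$ are Fourier transforms of $L^1$ functions with norms at most $C$ and $C/r$; for the latter use a dyadic decomposition. Hence $|G|_{\R^2}\le Cr^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nolin}]
Suppose that such a map exists on smooth functions. Apply it to mollifications and take pointwise limits along an ultrafilter. This gives such a map on $\OL(\R^n)$. Restricting to functions of two variables and complexifying, we obtain bounded linear maps $f\mapsto\alpha_f,\beta_f\in\fM(\C)$ with
$$
f(z)-f(w)=(z-w)\alpha_f(z,w)+(\bar z-\bar w)\beta_f(z,w).
$$

Put $\omega(z)=z/\bar z$. For a similarity $g(z)=cz+p$ put $f^g=(f\circ g)/\bar c$. The pair $(\overline{\omega(c)}\alpha_{f^g},\beta_{f^g})$, evaluated at $(g^{-1}z,g^{-1}w)$, is another solution for $f$, and its norm is bounded uniformly in $g$. The group of similarities is solvable, hence amenable as a discrete group. After applying a left invariant mean in $g$, we may assume that
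\begin{equation}\label{inv}
\beta_{f^g}(z,w)=\beta_f(gz,gw).
\end{equation}

Consider $h_1=z\omega$ and $h_2=z\omega^2$. With $\omega=\omega(z)$, $\omega'=\omega(w)$ and, say, $\omega(0)=1$, they have the explicit solutions
$$
(a_1,b_1)=(\omega+\omega',\,-\omega\omega'),\qquad(a_2,b_2)=(\omega^2+\omega\omega'+\omega'^2,\,-\omega\omega'(\omega+\omega')).
$$
We show that $\beta_{h_k}$ is asymptotically equal to $b_k$. By \eqref{inv}, for $z,w\ne0$,
$$(\beta_{h_k}-b_k)(z,w)=\omega(w)^{k+1}q(z/w)$$
for some bounded function $q$. Off the diagonal, $\alpha_{h_k}-a_k=-\frac{\bar z-\bar w}{z-w}(\beta_{h_k}-b_k)$. Hence $r(z/w)$ is a Schur multiplier on $\C\setminus\{0\}$, where
$$
r(\zeta)=q(\zeta)\Big(\frac{\bar\zeta-1}{\zeta-1}-1\Big),\qquad r(1)=0.
$$
A translation invariant Schur multiplier on a discrete abelian group is a Fourier--Stieltjes transform \cite[Chapter 6]{Pi}. So $r=\widehat\nu$ for a measure $\nu$ on the compact dual of the discrete group $\C\setminus\{0\}$.

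We now use Rajchman's argument. Clearly $\widehat\nu(\zeta)\to0$ as $|\zeta|\to0$. This property survives multiplication of $\nu$ by a trigonometric polynomial. By density it holds for every measure absolutely continuous with respect to $|\nu|$, in particular for $\bar\nu$. Hence $r(\zeta)\to0$ as $|\zeta|\to\infty$ as well.

For nonreal $w$ and $\zeta=1+R/w$, the factor in parentheses is the nonzero constant $\omega(w)-1$. Therefore $(\beta_{h_k}-b_k)(w+R,w)\to0$ as $R\to+\infty$.

Define $(\Lambda f)(w)$ as the limit of $\beta_f(w+R,w)$ along a fixed ultrafilter as $R\to+\infty$. The map $\Lambda$ is linear and commutes with translations, and $|\Lambda f|\le\mathrm{const}\,\|f\|_\OL$. We have shown that, off the real axis,
$$
\Lambda h_1=-\omega,\qquad\Lambda h_2=-\omega-\omega^2.
$$
By Lemma \ref{riem}, $\Lambda(h_k*\varphi)(0)=((\Lambda h_k)*\varphi)(0)$ for every test function $\varphi$ supported off the real axis. Since $3\bar\partial h_1+\partial h_2=0$, we have $3h_1*\bar\partial\varphi+h_2*\partial\varphi=0$. Thus $3\bar\partial\Lambda h_1+\partial\Lambda h_2$ must vanish off the real axis. But it equals $(z-\bar z)/\bar z^2$, a contradiction.
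\end{proof}

We have not obtained a description of the class $\OL(\R^n)$ itself in terms of function theory. For $n\ge2$ this remains open, as far as we know. Theorem \ref{nolin} shows that such a description cannot come from a linear choice of the $\Psi_j$ in \eqref{rep}.

\end{document}
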